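\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\e}{{\rm e}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assertion}{Assertion CY}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-oscillatory solutions of periodic ODEs]{On non-oscillatory solutions of non-homogeneous periodic ODEs and Lommel functions: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiang and Yu gave a criterion for a solution of a periodic non-homogeneous equation of Bessel type to have a finite exponent of convergence of zeros. We show that the criterion is false as stated when the right-hand side has two or more terms, and we give a short proof of the correct one. This applies to the whole class of equations, with a weaker hypothesis on the exponents, and it yields the original conclusion in every case where that conclusion is true. The proof rests on the lemma on the logarithmic derivative, Cauchy's inequality and the recurrence relation of the Lommel function. No asymptotic expansions, continuation formulae or contours around zeros are needed.
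\end{abstract}

\maketitle

\section{\bf Introduction and the main results}

For an entire function $f\not\equiv0$, let $\lambda(f)$ be the exponent of convergence of its zeros and $M(r,f)$ its maximum modulus. One calls $f$ \textit{non-oscillatory} if $\lambda(f)<+\infty$. An entire function is \textit{subnormal} if $\log^+\log^+M(r,f)=o(r)$, and it is an \textit{exponential sum} if it is a finite linear combination, with constant coefficients, of functions $\e^{sz}$, $s\in\C$. Non-oscillatory solutions of periodic linear equations were investigated by Bank and Laine \cite{BL}, and subnormal ones by Wittich \cite{Wi} and by Gundersen and Steinbart \cite{GS}.

Our subject is the equation
\begin{equation}\label{E:main}
f''+2Nf'+\big[L^2M^2\e^{2Mz}+N^2-\nu^2M^2\big]f
=\sum_{j=1}^n\sigma_jL^{\mu_j+1}M^2\e^{[M(\mu_j+1)-N]z},
\end{equation}
where all parameters are complex, $LM\ne0$, and the $\sigma_j$ are not all zero. Its solutions are expressed through the Bessel functions $J_\nu,\,Y_\nu$ and the Lommel function $S_{\mu,\nu}$ as
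\begin{equation}\label{E:general}
f(z)=\e^{-Nz}\Big[AJ_\nu(L\e^{Mz})+BY_\nu(L\e^{Mz})+\sum_{j=1}^n\sigma_jS_{\mu_j,\nu}(L\e^{Mz})\Big].
\end{equation}
We fix a value of $\log L$ throughout, and evaluate every function of $\zeta=L\e^{Mz}$ with $\log\zeta=Mz+\log L$.

Call $\mu$ \textit{degenerate} if $\mu+\nu$ or $\mu-\nu$ equals $2p+1$ for an integer $p\ge0$. In that case
\begin{equation}\label{E:terminate}
S_{\mu,\nu}(\zeta)=\zeta^{\mu-1}\sum_{k=0}^p\frac{(-1)^kc_k}{\zeta^{2k}},\qquad
c_k=\prod_{m=1}^k\big[(\mu-2m+1)^2-\nu^2\big].
\end{equation}
Besides \eqref{E:general} and \eqref{E:terminate}, the main theorem of Chiang and Yu \cite[Theorem 1.3]{CY} consists of the following claim.

\begin{assertion}
Let the numbers $\Re\mu_j$ be distinct. A solution \eqref{E:general} has $\lambda(f)<+\infty$ if and only if $A=B=0$ and every $\mu_j$ with $\sigma_j\neq0$ is degenerate.
\end{assertion}

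This cannot be proved as it stands, because it is false.

\begin{example}\label{X:counter}
The zero-free function $f(z)=\e^z$ satisfies
\[
f''+\e^{2z}f=\e^z+\e^{3z}.
\]
This is \eqref{E:main} with $L=M=1$, $N=\nu=0$, $\sigma_1=\sigma_2=1$, $\mu_1=0$ and $\mu_2=2$. The real parts of $\mu_1,\,\mu_2$ are distinct, and neither number is degenerate.
\end{example}

The cause is the identity $S_{0,0}(\zeta)+S_{2,0}(\zeta)=\zeta$. The argument in \cite[\S6]{CY} misses such cancellation because it moves one Lommel function to another branch while holding the others fixed, and this changes $f$. The example also contradicts \cite[Corollary 1.4]{CY} and the version of Assertion CY for subnormal solutions in \cite[Theorem 1.4(b)]{CY0}. The case of a single term, which contains \cite[Theorem 1.2]{CY}, is unaffected.

\begin{theorem}[Chiang and Yu]\label{T:special}
Let $n=1$. A solution \eqref{E:general} has $\lambda(f)<+\infty$ if and only if $A=B=0$ and $\mu_1$ is degenerate, so that $S_{\mu_1,\nu}$ is given by \eqref{E:terminate}.
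\end{theorem}

For the general case we introduce the entire function
\begin{equation}\label{E:omega}
\omega(\mu)=\frac{2^\mu\,\e^{\mu\pi i/2}}{\Gamma\big(\frac{1-\mu+\nu}{2}\big)\,\Gamma\big(\frac{1-\mu-\nu}{2}\big)},
\end{equation}
whose zeros are exactly the degenerate values of $\mu$. By a \textit{class} we mean a coset $\mu+2\Z$ in $\C$.

\begin{theorem}\label{T:main}
Let $\mu_1,\ldots,\mu_n$ be distinct. Every entire solution $f$ of \eqref{E:main} has the form \eqref{E:general}, and the following are equivalent:
\begin{enumerate}
\item[(a)] $\lambda(f)<+\infty$;
\item[(b)] $f$ is subnormal;
\item[(c)] $f$ is an exponential sum;
\item[(d)] $A=B=0$, and
\begin{equation}\label{E:criterion}
\sum_{j\,:\,\mu_j\in\Lambda}\sigma_j\,\omega(\mu_j)=0\qquad\text{for every class }\Lambda.
\end{equation}
\end{enumerate}
\end{theorem}

The theorem covers every equation considered in Assertion CY, and it determines exactly how much of that assertion is true.

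\begin{corollary}\label{C:CY}
Let the numbers $\Re\mu_j$ be distinct.
\begin{enumerate}
\item[(i)] The ``if'' part of Assertion CY and the necessity of $A=B=0$ always hold.
\item[(ii)] The whole assertion holds if no two non-degenerate $\mu_j$ with $\sigma_j\ne0$ differ by an even integer.
\item[(iii)] It fails for a given equation precisely when \eqref{E:criterion} holds and some term $\sigma_j\omega(\mu_j)$ is non-zero. If two non-degenerate $\mu_j$ differ by an even integer, this happens for a suitable choice of $\sigma_1,\ldots,\sigma_n$.
\end{enumerate}
\end{corollary}

The method of \cite{CY} is to find zeros of $f$ by combining asymptotic expansions, Wright's analysis of $z\e^z=a$ and Rouch\'e's theorem, and then to apply the continuation formulae of \cite{CY0}. We do not locate any zeros. A solution with few zeros has finite order. A translation then splits it into Laurent series, one for each class, and their coefficients obey a two-term recurrence which forces them to terminate. What remains is linear algebra.

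Several of these ideas are old. The passage from few zeros to finite order is a standard argument for non-homogeneous equations; see Chen and Gao \cite{CG} and \cite[Chapter 8]{La}. Comparing a subnormal solution with its translates belongs to the tradition of \cite{Wi,GS}, and Gundersen and Steinbart obtained (b)$\Rightarrow$(c) for right-hand sides having the same period as the coefficients. Li, Wang and Wen \cite{LWW} showed that finite order solutions of homogeneous equations whose coefficients are polynomials in $\e^z$ are sums of exponentials with polynomial coefficients. Their theorem applies here once the right-hand side is removed by a differential operator. None of these results is assumed below. The contribution of this note is the counterexample, the criterion \eqref{E:criterion} and the short direct proof.

In \S2 we normalize the equation. The three lemmas we need occupy \S\S3--5. Theorem \ref{T:main} is proved in \S6, and Corollary \ref{C:CY} and Theorem \ref{T:special} in \S7. In \S8 we describe the effect of the correction on quantization. Appendix A states the textbook facts that are used.

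\section{\bf The Lommel transformation}

As in \cite[\S2]{CY}, we change variables by $w=Mz+\log L$ and $f(z)=\e^{-Nz}u(w)$. Write
\[
e_\mu(w)=\e^{(\mu+1)w},\qquad s_\mu(w)=S_{\mu,\nu}(\e^w),\qquad q(\mu)=(\mu+1)^2-\nu^2 .
\]
Since $f''+2Nf'+N^2f=M^2\e^{-Nz}u''(w)$, equation \eqref{E:main} becomes
\begin{equation}\label{E:reduced}
\cD u:=u''+(\e^{2w}-\nu^2)u=F,\qquad F:=\sum_{j=1}^n\sigma_je_{\mu_j}.
\end{equation}
The functions $e_\mu$, $\mu\in\C$, are linearly independent, so $F\not\equiv0$.

With $\zeta=\e^w$, the operator $\cD$ is the Bessel operator of \S\ref{A:Lommel}. Hence
\begin{equation}\label{E:u-general}
u=AJ_\nu(\e^w)+BY_\nu(\e^w)+\sum_{j=1}^n\sigma_js_{\mu_j}
\end{equation}
with unique constants $A,\,B$, which proves \eqref{E:general}.

Subnormal functions are preserved by sums, products and affine changes of variable, and they include all entire functions of finite order. Each of (a), (b), (c) holds for $f$ if and only if it holds for $u$, so we work with $u$ from now on.

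\section{\bf Recurrence formulae for the Lommel function}

For every $\mu\in\C$ we have three parallel identities:
\begin{align}
e_{\mu+2}+q(\mu)\,e_\mu&=\cD e_\mu,\label{E:rec-e}\\
s_{\mu+2}+q(\mu)\,s_\mu&=e_\mu,\label{E:rec-s}\\
\omega(\mu+2)+q(\mu)\,\omega(\mu)&=0.\label{E:rec-omega}
\end{align}
The first is immediate, the second is the classical relation \eqref{E:Watson}, and the third follows from $1/\Gamma(t-1)=(t-1)/\Gamma(t)$.

\begin{lemma}\label{L:algebra}
The solution \eqref{E:u-general} is an exponential sum if and only if $A=B=0$ and \eqref{E:criterion} holds.
\end{lemma}

\begin{proof}
Let $u=\sum a_\mu e_\mu$ be a finite sum. By \eqref{E:rec-e},
\[
\sum_j\sigma_je_{\mu_j}=\sum_\mu a_\mu\big[e_{\mu+2}+q(\mu)e_\mu\big].
\]
By linear independence, this identity survives when each $e_\mu$ is replaced by $\varphi(\mu)$, for any map $\varphi$ from $\C$ to a complex vector space. Taking $\varphi(\mu)=s_\mu$ and using \eqref{E:rec-s} gives $\sum_j\sigma_js_{\mu_j}=u$, that is, $A=B=0$. Taking $\varphi=\omega$ on a class $\Lambda$ and $\varphi=0$ elsewhere, and using \eqref{E:rec-omega}, gives \eqref{E:criterion}.

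Conversely, let $A=B=0$ and assume \eqref{E:criterion}. In a given class $\Lambda$, choose $\mu$ with real part so negative that $\omega(\mu)\ne0$ and each $\mu_j\in\Lambda$ equals $\mu+2k_j$ with $k_j\ge0$. By \eqref{E:rec-s} and \eqref{E:rec-omega}, the functions $d_k=\omega(\mu)s_{\mu+2k}-\omega(\mu+2k)s_\mu$ satisfy
\[
d_0=0,\qquad d_{k+1}=\omega(\mu)e_{\mu+2k}-q(\mu+2k)d_k,
\]
so they are exponential sums. By \eqref{E:criterion},
\[
\omega(\mu)\sum_{\mu_j\in\Lambda}\sigma_js_{\mu_j}=\sum_{\mu_j\in\Lambda}\sigma_jd_{k_j}.
\]
Dividing by $\omega(\mu)$ and adding over the classes shows that $u$ is an exponential sum.
\end{proof}

\begin{remark}
The reflection formula for $\Gamma$ shows that the constant $K_+$ in the continuation formulae of \cite{CY0,CY} equals $i\pi^2\e^{(\nu/2-\mu)\pi i}\omega(\mu)$. So \eqref{E:criterion} asks these constants to cancel within each class, whereas Assertion CY asks them to vanish one by one. We do not use this fact.
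\end{remark}

\section{\bf Applications of the lemma on the logarithmic derivative}

\begin{lemma}\label{L:growth}
Let $u$ be entire.
\begin{enumerate}
\item[(i)] If $\cD u=F$ and $\lambda(u)<+\infty$, then $u$ has finite order.
\item[(ii)] If $\cD u=0$ and $u$ is subnormal, then $u\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the facts in \S\ref{A:Nev}. The estimates below hold as $r\to+\infty$ outside a set of finite measure.

(i) Since $F\not\equiv0$, we can write
\[
\frac1u=\frac1F\Big(\frac{u''}{u}+\e^{2w}-\nu^2\Big).
\]
Here $m(r,1/F)\le T(r,F)+O(1)=O(r)$, so \eqref{E:LLD} gives $m(r,1/u)=O(r+\log^+T(r,u))$. For $\rho>\max\{1,\lambda(u)\}$, the first main theorem now yields
\[
T(r,u)=O(r^\rho)+O(\log^+T(r,u)),
\]
and hence $T(r,u)=O(r^\rho)$. This bound extends to all large $r$, because $T(r,u)$ is non-decreasing and $[r,2r]$ contains non-exceptional points.

(ii) If $u\not\equiv0$, then \eqref{E:LLD} gives the contradiction
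\[
\frac{2r}{\pi}+O(1)=m(r,\e^{2w}-\nu^2)=m(r,u''/u)=O(\log^+T(r,u)+\log r)=o(r).\qedhere
\]
\end{proof}

\section{\bf Laurent coefficients of an auxiliary function}

Let $\tau$ be the translation $(\tau v)(w)=v(w+\pi i)$. It commutes with $\cD$ and preserves subnormality. Moreover $\tau e_\mu=\e^{(\mu+1)\pi i}e_\mu$, and two such eigenvalues agree exactly when the corresponding values of $\mu$ lie in the same class.

\begin{lemma}\label{L:Laurent}
Suppose that $v$ is subnormal and that, for some $\mu\in\C$, the function $\cD v$ is a finite linear combination of the $e_{\mu+2k}$, $k\in\Z$. Then $v$ is an exponential sum.
\end{lemma}

\begin{proof}
The subnormal function $\tau v-\e^{(\mu+1)\pi i}v$ is annihilated by $\cD$, so it vanishes by Lemma \ref{L:growth}(ii). Thus the subnormal function $h=v/e_\mu$ has period $\pi i$, and is therefore a Laurent series in $\e^{2w}$ converging on $\C\setminus\{0\}$:
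\[
h(w)=\sum_{k\in\Z}a_k\e^{2kw},\qquad v=\sum_{k\in\Z}a_ke_{\mu+2k}.
\]
By \eqref{E:rec-e}, the coefficient of $e_{\mu+2k}$ in $\cD v$ is $a_{k-1}+q(\mu+2k)a_k$. Only finitely many of these are non-zero, and $q(\mu+2k)\sim4k^2$. So there is an integer $K\ge1$ such that
\begin{equation}\label{E:two-sided}
|a_k|\le|a_{k-1}|\le5k^2|a_k|\qquad(|k|\ge K).
\end{equation}

If $j\le-K$, then $|a_j|\le|a_{j-1}|\le|a_{j-2}|\le\cdots$. These numbers tend to $0$, since the series converges at $w=0$. Hence $a_j=0$.

If $j\ge K$, take $k>j$ and apply Cauchy's inequality on the circle $|\e^{2w}|=9k^2$, which corresponds to $\Re w=\log3k$, $0\le\Im w\le\pi$. With \eqref{E:two-sided}, it gives
\[
|a_j|\le(5k^2)^k|a_k|\le(5/9)^k\,M(\pi+\log3k,\,h).
\]
As $\log M(r,h)\le\e^{r/2}$ for large $r$, the right-hand side is at most $(5/9)^k\e^{O(\sqrt k)}$. Letting $k\to+\infty$, we again get $a_j=0$.
\end{proof}

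\section{\bf Proof of Theorem \ref{T:main}}

Formula \eqref{E:general} was obtained in \S2, and Lemma \ref{L:algebra} says that (c) and (d) are equivalent.

\subsection{Sufficiency part}
Assume (c). Then $u$ has order at most one, and $u\not\equiv0$ because $F\not\equiv0$. So $\lambda(u)\le1$, and (a) holds.

\subsection{Necessity part}
By Lemma \ref{L:growth}(i), (a) implies (b). It remains to deduce (c) from (b).

Group the terms of $F$ by classes, $F=F_1+\cdots+F_m$. Then $\tau F_l=\gamma_lF_l$ with distinct constants $\gamma_1,\ldots,\gamma_m$. The Lagrange polynomials
\[
P_l(t)=\prod_{k\ne l}\frac{t-\gamma_k}{\gamma_l-\gamma_k}
\]
satisfy $\sum_lP_l=1$ and $P_l(\tau)F=F_l$. If $u$ is subnormal, then so is $v_l=P_l(\tau)u$, and
\[
u=v_1+\cdots+v_m,\qquad \cD v_l=P_l(\tau)\cD u=F_l.
\]
By Lemma \ref{L:Laurent}, each $v_l$ is an exponential sum. Hence so is $u$. \qed

\section{\bf Proofs of Corollary \ref{C:CY} and Theorem \ref{T:special}}

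The condition imposed on the $\mu_j$ in Assertion CY says that every term $\sigma_j\omega(\mu_j)$ is zero. This implies \eqref{E:criterion}, so Theorem \ref{T:main} gives (i). It is equivalent to \eqref{E:criterion} when each class contains at most one non-zero term, which gives (ii). Comparing the two conditions gives the first sentence of (iii). For the second, let $\mu_1,\,\mu_2$ be non-degenerate and in the same class, and take $\sigma_1=\omega(\mu_2)$, $\sigma_2=-\omega(\mu_1)$ and all other $\sigma_j$ zero.

Theorem \ref{T:special} is the case $n=1$ of (ii). To verify \eqref{E:terminate}, iterate \eqref{E:rec-s}:
\[
s_\mu=\sum_{k=0}^p(-1)^kc_k\,e_{\mu-2k-2}+(-1)^{p+1}c_{p+1}\,s_{\mu-2p-2}.
\]
If $\mu\pm\nu=2p+1$, then $c_{p+1}$ has the vanishing factor $(\mu-2p-1)^2-\nu^2$. \qed

\section{\bf Consequences for function-theoretic quantization}

Following \cite[\S8]{CY}, regard $\nu^2$ as an eigenvalue parameter and $\lambda(f)<+\infty$ as a boundary condition. A single term $\sigma\e^{(\mu+1)z}$ on the right produces the eigenvalues $(\mu-2p-1)^2$, $p\ge0$. Several terms from one class can produce more.

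\begin{theorem}
Let $\sigma_0,\ldots,\sigma_d\in\C$ with $\sigma_d\neq0$, and put
\[
Q(t)=\sum_{j=0}^d\sigma_j\prod_{k=0}^{j-1}\big[t-(\mu+2k+1)^2\big].
\]
The equation
\[
f''+(\e^{2z}-\nu^2)f=\sum_{j=0}^d\sigma_j\e^{(\mu+2j+1)z}
\]
has a non-oscillatory solution if and only if $Q(\nu^2)=0$ or $\nu^2=(\mu-2p-1)^2$ for an integer $p\ge0$. Such a solution is unique.
\end{theorem}

\begin{proof}
By \eqref{E:rec-omega}, $\sum_j\sigma_j\omega(\mu+2j)=\omega(\mu)Q(\nu^2)$. Now apply Theorem \ref{T:main}.
\end{proof}

Every polynomial of degree $d$ occurs as $Q$, so any finite set of additional eigenvalues can be prescribed. In Example \ref{X:counter}, $Q(t)=t$.

\appendix
\section{\bf Preliminaries on the Lommel function and Nevanlinna theory}

\subsection{Bessel and Lommel functions}\label{A:Lommel}
On the Riemann surface of $\log\zeta$, the functions $J_\nu$ and $Y_\nu$ form a basis of the kernel of the Bessel operator
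\[
y\longmapsto\zeta^2y''+\zeta y'+(\zeta^2-\nu^2)y.
\]
This operator sends $S_{\mu,\nu}$ to $\zeta^{\mu+1}$, and
\begin{equation}\label{E:Watson}
S_{\mu+2,\nu}(\zeta)=\zeta^{\mu+1}-\big[(\mu+1)^2-\nu^2\big]S_{\mu,\nu}(\zeta);
\end{equation}
see \cite[\S\S10.7--10.72]{Wa}. When $\mu+\nu$ or $\mu-\nu$ is a negative odd integer, $S_{\mu,\nu}$ is defined from \eqref{E:Watson} by a passage to the limit in $\mu$ \cite[\S10.73]{Wa}. Thus \eqref{E:Watson} holds for all $\mu,\,\nu\in\C$.

\subsection{Nevanlinna theory}\label{A:Nev}
Let $u\not\equiv0$ be entire. In the standard notation (see \cite[Chapters 1--3]{Ha} or \cite[Chapter 2]{La}), $T(r,u)$ is non-decreasing and
\[
T(r,u)\le\log^+M(r,u)\le3T(2r,u).
\]
The first main theorem reads
\[
T(r,u)=m(r,1/u)+N(r,1/u)+O(1),
\]
and $N(r,1/u)=O(r^\rho)$ for every $\rho>\lambda(u)$. The lemma on the logarithmic derivative, for the second derivative, states that
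\begin{equation}\label{E:LLD}
m(r,u''/u)=O\big(\log^+T(r,u)+\log r\big)
\end{equation}
as $r\to+\infty$ outside a set of finite linear measure.

\end{document}
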